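\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{Hausdorff and Minimal Prime Spectra of Noncommutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Hausdorff spaces are prime spectra of associative rings, with or without identity. They are exactly those that embed as $G_\delta$ subsets of locally compact sober spaces. We also prove that the minimal prime spectra of associative rings are exactly the maximal point spaces of continuous domains. Neither result has a countability or compactness hypothesis. Both use a construction that realizes every $G_\delta$ subset of a prime spectrum as a prime spectrum.
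\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems of Hochster identify the topological spaces that occur as the prime spectrum \cite{Ho1} and as the minimal prime spectrum \cite{Ho2} of a commutative ring. Both spaces are defined for every associative ring, but Hochster's descriptions fail once commutativity is dropped, and one would like to know what replaces them. Here we answer this question for Hausdorff prime spectra and for all minimal prime spectra. We do not obtain a characterization of the non-Hausdorff prime spectra, although we realize new classes of them.

The closest earlier results concern ideal lattices of von Neumann regular rings. Extending work of Bergman, Wehrung \cite{We} showed that every distributive algebraic lattice with at most $\aleph_1$ compact elements is such an ideal lattice. R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung \cite{RTW} showed that this fails for $\aleph_2$, even if arbitrary rings are allowed. Abrams, Aranda Pino, Mesyan, and Smith \cite{AAMS} used Leavitt path algebras to realize many ordered sets as prime spectra. All the spectra obtained in \cite{We} have a base of compact open sets. For separable nuclear $C^*$-algebras, whose spectra are second countable and locally compact, the corresponding problem was studied by Harnisch and Kirchberg \cite{HK}.

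The spaces in our answer need not be locally compact or second countable. They are the LCS-complete spaces of de Brecht, Goubault-Larrecq, Jia, and Lyu \cite{BGJL}. Thus a Hausdorff spectrum of a commutative ring is locally compact and totally disconnected, whereas every \v{C}ech-complete space, and in particular every Banach space, is the prime spectrum of a noncommutative ring.

Section~\ref{prelim-sec} contains definitions and two topological lemmas. In Section~\ref{necessary-sec} we prove that a Hausdorff prime spectrum is LCS-complete. In Section~\ref{construction-sec} we show that the class of prime spectra is closed under passing to $G_\delta$ subsets, and we deduce that it contains every LCS-complete space of weight at most $\aleph_1$. The characterization of Hausdorff prime spectra is Theorem~\ref{Hausdorff-thm} in Section~\ref{Hausdorff-sec}, and that of minimal prime spectra is Theorem~\ref{min-thm} in Section~\ref{min-sec}.

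\section{Preliminaries} \label{prelim-sec}

Rings are associative and need not have an identity. Ideals are two-sided, and $\langle a\rangle$ is the ideal generated by $a$. Compact sets need not be Hausdorff. We fix a field $k$.

\begin{definition}
A proper ideal $P$ of a ring $R$ is \emph{prime} if, for ideals $I$ and $J$, the inclusion $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$. The \emph{prime spectrum} $\Spec R$ is the set of prime ideals, with open sets
$$D(I):=\{P : I\not\subseteq P\}.$$
We write $D(a):=D(\langle a\rangle)$. The \emph{minimal prime spectrum} $\Min R$ is the subspace of minimal prime ideals.
\end{definition}

We use the following standard facts. If $P$ is prime, $J\not\subseteq P$ is an ideal, and $a,b\notin P$, then $aJb\not\subseteq P$. In particular, each of $aJ\subseteq P$ and $JaJ\subseteq P$ implies $a\in P$. An ideal $P$ such that $I^2\subseteq P$ always implies $I\subseteq P$ is an intersection of prime ideals. For an ideal $J$, the map $P\mapsto P\cap J$ is a homeomorphism from $D(J)$ onto $\Spec J$.

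\begin{definition}
A space is \emph{sober} if each irreducible closed set is the closure of a unique point, and \emph{locally compact} if each point has a base of compact neighborhoods. It is \emph{LCS-complete} if it is homeomorphic to a $G_\delta$ subset of a locally compact sober space.
\end{definition}

A set is \emph{saturated} if it is an intersection of open sets. For open sets $V$ and $U$ in a locally compact space, $V\ll U$ means that some compact saturated set lies between them. We need the following consequence of the Hofmann--Mislove theorem \cite[Section~II-1]{GHK}.
\begin{itemize}
\item[(WF)] In a sober space, the intersection of a downward directed family of compact saturated sets is compact, and an open set containing the intersection contains a member of the family.
\end{itemize}
A sober space is recovered from its lattice of open sets as the space of prime elements. If every ideal of a ring $B$ is idempotent, then $IJ=I\cap J$ for all ideals. Hence in that case $\Spec B$ is the sober space whose lattice of open sets is the ideal lattice of $B$.

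The next definition is a finitary form of Johnstone's coverages \cite{Jo}.

\begin{definition} \label{cover-def}
A \emph{cover system} is a preordered set $T$ with a relation $t\lhd F$ between elements $t\in T$ and finite sets $F$ of elements below $t$, satisfying the following \emph{stability} condition:
\begin{quote}
if $t\lhd F$ and $t'\le t$, then $t'\lhd F'$ for some $F'$ each of whose elements lies below an element of $F$.
\end{quote}
A \emph{point} is a nonempty, upward closed, downward directed set $\F\subseteq T$ that meets $F$ whenever $t\in\F$ and $t\lhd F$. The sets $[t]:=\{\F : t\in\F\}$ form a base for a topology on the set $Y_T$ of points.

If each $t\in T$ is given a rank in $\N$, we call a point \emph{unbounded} when it has elements of arbitrarily large rank. The unbounded points form a $G_\delta$ subset of $Y_T$.
\end{definition}

\begin{lemma} \label{cover-lem}
The space $Y_T$ is sober, and each $[t]$ is compact.
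\end{lemma}

\begin{proof}
The space is $T_0$. If $C$ is irreducible and closed, then $\{t : [t]\cap C\ne\emptyset\}$ is a point with closure $C$. So $Y_T$ is sober.

Call a downward closed set $A\subseteq T$ \emph{full} if $t\lhd F\subseteq A$ implies $t\in A$. For full $A$ and $s\in T$, let $(A:s)$ be the set of $u\in T$ such that all common lower bounds of $u$ and $s$ lie in $A$. This set contains $A$, and stability shows that it is full.

Let $S\subseteq T$, and suppose that $[t]$ is not covered by finitely many $[s]$ with $s\in S$. The elements $u$ for which $[u]$ is so covered form a full set that contains $S$ and omits $t$. By Zorn's lemma it lies in a maximal full set $A$ omitting $t$.

Suppose that $s,s'\notin A$ have no common lower bound outside $A$. Then $s'\in(A:s)$, so $t\in(A:s)$ by maximality. Hence $s\in(A:t)$, so $t\in(A:t)$ by maximality. This gives $t\in A$, a contradiction. Thus $T\setminus A$ is a point of $[t]$, and it lies in no $[s]$ with $s\in S$.
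\end{proof}

The device of attaching a counter to basic open sets, used in the next proof, is familiar in domain theory; see \cite[Theorem~53]{dB}.

\begin{lemma} \label{hull-lem}
Let $X$ be an LCS-complete space of weight at most $\kappa$, where $\kappa$ is infinite. Then $X$ is homeomorphic to a $G_\delta$ subset of a sober space whose compact open sets form a base of cardinality at most $\kappa$.
\end{lemma}

\begin{proof}
Write $X=\bigcap_n W_n$, where $W_0\supseteq W_1\supseteq\cdots$ are open in the locally compact sober space $W_0$. Choose a family $\mathcal B$ of at most $\kappa$ open subsets of $W_0$ such that:
\begin{itemize}
\item[(i)] $\mathcal B$ contains $\emptyset$ and all $W_n$, is closed under binary unions and intersections, and restricts to a base of $X$;
\item[(ii)] if $U\in\mathcal B$ and $x\in U\cap X$, then $x\in V\ll U$ for some $V\in\mathcal B$;
\item[(iii)] if $V,U_1,U_2\in\mathcal B$ and $V\ll U_1\cup U_2$, then $V\subseteq V_1\cup V_2$ for some $V_i\in\mathcal B$ with $V_i\ll U_i$.
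\end{itemize}
Local compactness supplies open sets as in (ii) and (iii). For each $U$, at most $\kappa$ of them are needed in (ii), because $U\cap X$ has weight at most $\kappa$. So $\mathcal B$ is obtained by closing up in countably many steps.

Let $T$ consist of the pairs $(U,n)$ with $U\in\mathcal B$ and $U\subseteq W_n$, and give $(U,n)$ rank $n$. Put $(V,m)\le(U,n)$ if either $m=n$ and $V\subseteq U$, or $m>n$ and $V\ll U$. The covers are
$$(\emptyset,n)\lhd\emptyset \qquad\text{and}\qquad (U_1\cup U_2,n)\lhd\{(U_1,n),(U_2,n)\}.$$
To check stability at $(V,m)\le(U_1\cup U_2,n)$, use the sets $V\cap U_i$ if $m=n$, and the sets $V\cap V_i$ from (iii) if $m>n$.

For $x\in X$, the set $\F_x:=\{(U,n) : x\in U\}$ is an unbounded point by (i) and (ii), and $x\mapsto\F_x$ is a topological embedding.

Conversely, let $\F$ be an unbounded point. Its first coordinates are downward directed under $\ll$, and their intersection $Q$ lies in $X$. By (WF), $Q$ is compact, and $(U,n)\in T$ belongs to $\F$ exactly when $Q\subseteq U$. The covers now show that the members of $\mathcal B$ not containing $Q$ are closed under finite unions, including the empty union. By compactness some $x\in Q$ lies in none of them. Then $\F=\F_x$, and Lemma~\ref{cover-lem} finishes the proof.
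\end{proof}

\section{A Necessary Condition} \label{necessary-sec}

For an ideal $I$ and $d\in\N$, write $I^{[d]}:=I^{2^d}$. In a product of $2^d$ factors taken from $I$ and $J$, at least half come from the same ideal. Hence
\begin{equation} \label{split-eq}
(I+J)^{[d]}\subseteq I^{[d-1]}+J^{[d-1]}\qquad(d\ge1).
\end{equation}
The rate functions in the next proof account for this loss of one in the exponent.

\begin{theorem} \label{necessary-thm}
If $R$ is a ring and $\Spec R$ is Hausdorff, then $\Spec R$ is LCS-complete.
\end{theorem}

\begin{proof}
A \emph{marked ideal} is a triple $g=(I,n,e)$, where $I$ is a finitely generated ideal and $n\ge1$, $e\ge0$ are integers. Its rank is $n$, and its rate function is $r_g(m):=\max(0,nm-e)$. For $g'=(I',n',e')$, put $g'\le g$ if
\begin{itemize}
\item[(a)] $n'\ge n$ and $r_{g'}(m)\ge r_g(m)$ for all $m\ge n'$, and
\item[(b)] $I'\subseteq I^{[d]}$, where $d=\sum_{n\le m<n'}r_g(m)$.
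\end{itemize}
Since $(I^{[d]})^{[d']}=I^{[d+d']}$, this is a preorder.

Let $T$ consist of the nonempty finite sets of marked ideals having a common rank, which we take as the rank of the set. Put $t'\le t$ if each member of $t$ lies above a member of $t'$. Let $V_t$ be the intersection of the sets $D(I)$ with $(I,n,e)\in t$. We declare that $t\lhd\emptyset$ when $V_t=\emptyset$, and that
$$t\lhd\big\{\,t\cup\{(I_1,n,e+1)\},\ t\cup\{(I_2,n,e+1)\}\,\big\}$$
when $(I,n,e)\in t$ and $I\subseteq I_1+I_2$ with $I_1,I_2$ finitely generated.

Covers of the first kind are stable because $t'\le t$ implies $V_{t'}\subseteq V_t$. For the second kind, let $t'\le t$ and choose $(I',n',e')\in t'$ below $(I,n,e)$. Let $d$ be as in (b), and let $d^-$ be the same sum with $e+1$ in place of $e$. Either $d=d^-=0$ or $d^-\le d-1$. By \eqref{split-eq},
$$I'\subseteq I_1^{[d^-]}+I_2^{[d^-]}.$$
Splitting the finitely many generators of $I'$ gives finitely generated ideals $I_i'\subseteq I_i^{[d^-]}$ with $I'\subseteq I_1'+I_2'$. Increasing the third coordinate by one replaces a rate $r$ by $\max(0,r-1)$, so it preserves (a). Thus $(I_i',n',e'+1)\le(I_i,n,e+1)$, which proves stability.

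For $P\in\Spec R$ let $\F_P:=\{t : P\in V_t\}$. This set is upward closed and meets each cover of each of its elements. Suppose we are given finitely many marked ideals whose ideals are not contained in $P$, and an integer $n'\ge1$ exceeding their ranks. As $P$ is prime, some $a\notin P$ lies in all the powers required by (b). Then $(\langle a\rangle,n',0)$ lies below all the given marked ideals. Hence $\F_P$ is an unbounded point. The sets $V_t$ form a base of $\Spec R$, so $P\mapsto\F_P$ is a topological embedding.

By Lemma~\ref{cover-lem} it remains to show that every unbounded point $\F$ is some $\F_P$. Write $g\in\F$ for $\{g\}\in\F$. Then $t\in\F$ if and only if $g\in\F$ for all $g\in t$. Below each $g\in\F$ there are marked ideals in $\F$ of arbitrarily large rank. Let $\C$ be the nonempty set of first coordinates of the marked ideals in $\F$.

We claim that if $I\in\C$ and $I\subseteq J$, then every marked ideal $g=(J,n,e)$ belongs to $\F$. Choose $g_1=(I_1,n_1,e_1)\in\F$ with $I_1\subseteq I$ and $n_1>n$. Then $r_{g_1}(m)-r_g(m)\to\infty$. So for all large $n_2$ we have $r_{g_1}(m)\ge r_g(m)$ for $m\ge n_2$, and
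$$\sum_{n_1\le m<n_2}r_{g_1}(m)\ \ge\sum_{n\le m<n_2}r_g(m).$$
Any $g_2\in\F$ below $g_1$ whose rank is such an $n_2$ satisfies $g_2\le g$. This proves the claim.

In particular $\C$ is upward closed among finitely generated ideals. The covers show that $0\notin\C$, and that $I_1+I_2\in\C$ forces $I_1\in\C$ or $I_2\in\C$. Therefore $P:=\{a : \langle a\rangle\notin\C\}$ is a proper ideal, and a finitely generated ideal lies in $\C$ exactly when it is not contained in $P$.

Since rate functions tend to infinity, the square of each member of $\C$ contains a member of $\C$. So $P$ is an intersection of prime ideals. Suppose that two distinct prime ideals contain $P$. They have disjoint neighborhoods $D(a)$ and $D(b)$. Then $a,b\notin P$, so by the claim $t:=\{(\langle a\rangle,1,0),(\langle b\rangle,1,0)\}$ belongs to $\F$. This is impossible, because $t\lhd\emptyset$. Hence $P$ is prime, and the claim gives $\F=\F_P$.
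\end{proof}

\section{A Ring Construction for $G_\delta$ Subsets} \label{construction-sec}

We use the Zimin words \cite{Zi} in the letters $y_0,y_1,\ldots$. The word $Z_0$ is empty, and $Z_{n+1}:=Z_ny_nZ_n$. These words converge to the infinite word whose $i$th letter is $y_j$, where $2^j$ is the largest power of $2$ dividing $i$. Let $W$ be the set of nonempty finite factors (blocks of consecutive letters) of this infinite word. The \emph{height} $h(w)$ of $w\in W$ is the largest index of a letter of $w$. Looking at the positions divisible by $2^n$ gives the following facts.
\begin{itemize}
\item[(Z1)] Each $w\in W$ with $h(w)<n$ is a factor of $Z_n$.
\item[(Z2)] Each $w\in W$ of length at least $2^n$ has height at least $n$, and each $w\in W$ of length at least $2^{n+1}$ has $Z_n$ as a factor.
\item[(Z3)] If $i,j\ge n$, all letters of $z$ have index less than $n$, and $y_izy_j\in W$, then $z=Z_n$. Also $y_nZ_ny_{n+1}Z_ny_n\in W$.
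\end{itemize}
Monomial algebras spanned by the factors of a recurrent word are a familiar source of prime rings \cite{BBL}. We let the coefficients of a word depend on its height.

\begin{definition} \label{ring-def}
Let $J_0\supseteq J_1\supseteq\cdots$ be ideals of a ring $B$. Define
$$R:=\bigoplus_{w\in W}J_{h(w)}\,w,\qquad (a\,v)(b\,w):=\begin{cases}ab\,vw&\text{if $vw\in W$,}\\0&\text{otherwise.}\end{cases}$$
This is an associative ring, because $h(vw)=\max(h(v),h(w))$ and $W$ is closed under taking nonempty factors. For an ideal $I$ of $B$, define the ideal
$$I^\sharp:=\bigoplus_{w\in W}(I\cap J_{h(w)})\,w$$
of $R$.
\end{definition}

By (Z2), $R$ is locally nilpotent; that is, its finitely generated subrings are nilpotent.

\begin{theorem} \label{Gdelta-thm}
The map $\p\mapsto\p^\sharp$ is a homeomorphism from $\bigcap_nD(J_n)\subseteq\Spec B$ onto $\Spec R$.
\end{theorem}

\begin{proof}
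Let $\p\in\bigcap_nD(J_n)$. Then $\p^\sharp\ne R$. Suppose that $\rho,\rho'\notin\p^\sharp$, and choose terms $a\,w$ of $\rho$ and $a'w'$ of $\rho'$ with $a,a'\notin\p$. Take $n$ larger than all heights occurring in $\rho$ and $\rho'$, and write $Z_n=uwv=u'w'v'$. For $c,c',c''\in J_{n+1}$, property (Z3) gives
$$(c\,y_nu)\,\rho\,(c'\,vy_{n+1}u')\,\rho'\,(c''\,v'y_n)=cac'a'c''\;y_nZ_ny_{n+1}Z_ny_n.$$
We may choose $c,c',c''$ so that this coefficient is not in $\p$. Hence $\p^\sharp$ is prime.

Now let $P\in\Spec R$. Let $R_L$ be the ideal spanned by the terms whose words have length at least $L$. It contains $R^L$, so $R_L\not\subseteq P$. Let $\p$ be the sum of all ideals $I$ of $B$ with $I^\sharp\subseteq P$.

If $\rho\in\p^\sharp$ has all its heights at most $n$, then by (Z2) the set $\rho R_{2^n}$ lies in the sum of these ideals $I^\sharp$. Thus $\rho\in P$, and $\p^\sharp\subseteq P$. Since $R_{2^n}\subseteq J_n^\sharp$, it follows that $J_n\not\subseteq\p$ for every $n$. Since $I^\sharp I'^\sharp\subseteq(II')^\sharp$, it also follows that $\p$ is prime.

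To prove $P\subseteq\p^\sharp$, let $a\,w$ be a term of some $\rho\in P$. We must show that $\langle a\rangle^\sharp\subseteq P$. Take $n$ larger than all heights in $\rho$, write $Z_n=uwv$, and put $y:=y_nZ_ny_{n+1}$. If $z=z_1yz_2\in W$, $c\in J_{h(z_1y_n)}$, and $c'\in J_{h(y_{n+1}z_2)}$, then (Z3) gives
$$(c\,z_1y_nu)\,\rho\,(c'\,vy_{n+1}z_2)=cac'\,z.$$
As the $J_i$ are ideals, for all such $z,c,c'$ we get
\begin{equation} \label{isolate-eq}
cbc'\,z\in P\qquad\text{for every } b\in\langle a\rangle.
\end{equation}

Fix a term $b\,w_0\in\langle a\rangle^\sharp$. By (Z1) and (Z2) there is an $L$ such that each word in $W$ of length at least $L$ contains $y$ and has height at least $h(w_0)$. Let $c\,w_1$ and $c'w_2$ be terms in $R_L$ with $z:=w_1w_0w_2\in W$.

If $h(w_1)\ge h(w_2)$, write $z=z_1yz_2$ using an occurrence of $y$ inside $w_2$. Then $h(z_1y_n)\le h(z)=h(w_1)$ and $h(y_{n+1}z_2)\le h(w_2)$, so \eqref{isolate-eq} applies. If $h(w_1)<h(w_2)$, use an occurrence inside $w_1$ in the same way. Hence $R_L(b\,w_0)R_L\subseteq P$, and $b\,w_0\in P$. This shows that $P=\p^\sharp$.

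Finally, for $\p\in\bigcap_nD(J_n)$ we have $I^\sharp\subseteq\p^\sharp$ if and only if $I\cap J_0\subseteq\p$, which holds if and only if $I\subseteq\p$. So our map is injective and open. It is continuous because the preimage of $D(\rho)$ is the trace of the union of the sets $D(a)$ over the coefficients $a$ of $\rho$.
\end{proof}

\begin{corollary} \label{Gdelta-cor}
Every $G_\delta$ subset of the prime spectrum of a ring (respectively, a $k$-algebra) is homeomorphic to the prime spectrum of a locally nilpotent ring (respectively, $k$-algebra).
\end{corollary}

\begin{proof}
Write the subset as a decreasing intersection of open sets $G_n$, and let $J_n$ be the intersection of the prime ideals outside $G_n$. In a $k$-algebra prime ideals are subspaces, so the $J_n$ are subspaces too.
\end{proof}

\begin{corollary} \label{aleph-cor}
Every LCS-complete space of weight at most $\aleph_1$ is homeomorphic to the prime spectrum of a ring.
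\end{corollary}

\begin{proof}
Let $Y$ be the sober space given by Lemma~\ref{hull-lem}. Its open sets form a distributive algebraic lattice with at most $\aleph_1$ compact elements. By the main theorem of \cite{We}, every such lattice is isomorphic to the ideal lattice of a von Neumann regular ring $B$. All ideals of $B$ are idempotent, so $\Spec B\cong Y$. Now apply Corollary~\ref{Gdelta-cor}.
\end{proof}

\section{Hausdorff Prime Spectra} \label{Hausdorff-sec}

\begin{theorem} \label{Hausdorff-thm}
For a Hausdorff space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to the prime spectrum of a ring.
\item $X$ is homeomorphic to the prime spectrum of a locally nilpotent $k$-algebra.
\item $X$ is LCS-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{necessary-thm}. Assume (3). By Lemma~\ref{hull-lem} we may write $X=\bigcap_nG_n$, where $Y=G_0\supseteq G_1\supseteq\cdots$ are open in a sober space $Y$ whose compact open sets form a base $\K$. If a member of $\K$ is covered by two open sets, then it is the union of two members of $\K$, one inside each. We call this \emph{splitting}.

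By Corollary~\ref{Gdelta-cor} it suffices to find a $k$-algebra $B$ with ideals $J_n$ such that $X\cong\bigcap_nD(J_n)$. We build $B$ from matrices indexed by paths of partial maps between Stone spaces, in the manner of the algebras of topological graphs \cite{Ka}.

\smallskip
\noindent\textsc{Step I: Trees of covers.}
For $K\in\K$ define a rooted tree $T_K$ whose nodes $\tau$ carry labels $\ell(\tau)\in\K$. The root has label $K$. For each ordered pair $(K_1,K_2)$ in $\K$ with $K_1\cup K_2=\ell(\tau)$, the node $\tau$ has its own \emph{pair} of children, labeled $K_1$ and $K_2$.

A \emph{selection} is a set $\omega\subseteq T_K$ such that:
\begin{itemize}
\item[(i)] $\omega$ contains the root and is closed under taking parents;
\item[(ii)] $\omega$ contains exactly one node from each pair of children of each of its nodes;
\item[(iii)] any finitely many labels of nodes of $\omega$ have a common point in $X$.
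\end{itemize}
The selections form a closed subset $\Omega_K$ of $2^{T_K}$. A \emph{partial selection} is a finite set $F$ that satisfies (i) and contains at most one node from each pair. The clopen sets $O_F:=\{\omega\in\Omega_K : F\subseteq\omega\}$ form a base of $\Omega_K$. Indeed, if $\tau\notin\omega$, then $\omega$ contains the partner of the first node outside $\omega$ on the branch to $\tau$, and no selection containing that partner contains $\tau$.

A \emph{morphism} $\theta:T_K\to T_{K'}$ is a map with $\ell(\theta\tau)\subseteq\ell(\tau)$ that takes each pair of children of $\tau$ onto a pair of children of $\theta\tau$. It need not preserve the root. It induces a continuous map
$$f_\theta:\{\omega\in\Omega_{K'} : \theta(\text{root})\in\omega\}\to\Omega_K,\qquad f_\theta(\omega):=\theta^{-1}(\omega),$$
with compact open domain. We shall use the following fact.
\begin{itemize}
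\item[($*$)] Let $F\subseteq T_K$ be a partial selection, and let $\sigma\in T_{K'}$ have a label $L$ contained in every label of $F$. Then there is a morphism $\theta:T_K\to T_{K'}$ taking the root to $\sigma$ such that $f_\theta$ has image in $O_F$.
\end{itemize}
To prove it, define $\theta$ recursively so that $\ell(\theta\tau)=L$ for $\tau\in F$. A pair that meets $F$ is sent to a pair labeled $L$ and $\emptyset$, with the node in $F$ going to the node labeled $L$. For every other pair use splitting. No selection has an empty label, so a selection containing $\sigma$ contains $\theta(F)$.

\smallskip
\noindent\textsc{Step II: The algebra $B$.}
Let $\Omega_n$ be the disjoint union of the spaces $\Omega_K$ with $K\subseteq G_n$. Let $A_n$ be the algebra of locally constant functions $\Omega_n\to k$ with compact support. Its ideals are the vanishing ideals of the closed subsets of $\Omega_n$.

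Let $E_n$ be the set of morphisms $T_K\to T_{K'}$ with $K\subseteq G_n$ and $K'\subseteq G_{n+1}$. Each $\theta\in E_n$ gives a homomorphism $\varphi_\theta:A_n\to A_{n+1}$, where $\varphi_\theta(a)$ is $a\circ f_\theta$ extended by zero.

Let $\Pi_n:=E_0\times\cdots\times E_{n-1}$, with $\Pi_0$ a singleton. Let $\overline M_n$ be the algebra of $\Pi_n\times\Pi_n$ matrices over $A_n$ having finitely many nonzero entries in each row and each column. Let $M_n$ be its ideal of matrices with finitely many nonzero entries. There is a homomorphism $\overline M_n\to\overline M_{n+1}$ sending $b$ to the matrix whose $(\pi\theta,\pi'\theta')$ entry is $\delta_{\theta,\theta'}\,\varphi_\theta(b_{\pi,\pi'})$. For $m\ge n$, write $b^{(m)}$ for the image of $b$ in $\overline M_m$.

Put $B:=\bigoplus_nM_n$. The product of $b\in M_n$ and $b'\in M_{n'}$ is $b^{(m)}b'^{(m)}\in M_m$, where $m=\max(n,n')$. This makes $B$ an associative algebra with ideals $J_n:=\bigoplus_{m\ge n}M_m$. The map $b\mapsto b^{(m)}$ extends additively to a homomorphism on the subalgebra $B_m:=\bigoplus_{n\le m}M_n$.

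Call a sequence of closed sets $S_m\subseteq\Omega_m$ \emph{compatible} if each $S_m$ is the closure of $\bigcup_{\theta\in E_m}f_\theta(S_{m+1})$. Equivalently, $a\in A_m$ vanishes on $S_m$ exactly when all $\varphi_\theta(a)$ vanish on $S_{m+1}$. A compatible sequence defines an ideal $P$ of $B$ by the rule
\begin{equation} \label{ideal-eq}
b\in P\iff\text{all entries of $b^{(m)}$ vanish on $S_m$}\qquad(b\in B_m).
\end{equation}
Compatibility makes the rule independent of $m$.

Every $P\in\bigcap_nD(J_n)$ arises in this way. Indeed, $P\cap M_m$ consists of the matrices over the vanishing ideal of some closed set $S_m$. If $b\in P\cap B_m$, then $M_mbM_m\subseteq P$, which gives the forward implication in \eqref{ideal-eq}. Applying this implication at level $m+1$ to $P\cap M_m$ shows that $f_\theta(S_{m+1})\subseteq S_m$ for all $\theta\in E_m$. So if the entries of $b^{(m)}$ vanish on $S_m$, then those of $b^{(l)}$ vanish on $S_l$ for all $l\ge m$. In that case $bJ_m\subseteq P$, and hence $b\in P$. Thus \eqref{ideal-eq} holds for all $m$, and compatibility follows by comparing levels $m$ and $m+1$.

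\smallskip
\noindent\textsc{Step III: Points give prime ideals.}
For $x\in X$, let $S^x_m$ be the closed set of selections in $\Omega_m$ all of whose labels contain $x$. A partial selection whose labels all contain $x$ extends recursively to a selection with the same property. Hence, for $F\subseteq T_K$ with $K\subseteq G_m$,
\begin{equation} \label{support-eq}
O_F\cap S^x_m\ne\emptyset\iff x\in\bigcap_{\tau\in F}\ell(\tau).
\end{equation}
In particular $S^x_m\ne\emptyset$. Clearly $f_\theta(S^x_{m+1})\subseteq S^x_m$.

Suppose that $O_F$ and $O_{F'}$ both meet $S^x_m$. Choose $L\in\K$ that contains $x$ and lies inside $G_{m+1}$ and inside every label of $F$ and of $F'$. By ($*$), applied to the root of $T_L$, there are $\theta,\theta'\in E_m$ such that $f_\theta$ and $f_{\theta'}$ are defined on all of $\Omega_L$ and map it into $O_F$ and $O_{F'}$, respectively. Since $\Omega_L$ meets $S^x_{m+1}$, the sequence $(S^x_m)$ is compatible. It defines an ideal $P_x$ containing no $J_n$.

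The same observation shows that $P_x$ is prime. If $b,b'\in B_m\setminus P_x$, then some entries $a$ of $b^{(m)}$ and $a'$ of $b'^{(m)}$ are nowhere zero on basic sets $O_F$ and $O_{F'}$ that meet $S^x_m$. Choose $L,\theta,\theta'$ as above. For a suitable $c\in M_{m+1}$ whose only nonzero entry is $1_{\Omega_L}$, the matrix $bcb'$ has the entry $\varphi_\theta(a)1_{\Omega_L}\varphi_{\theta'}(a')$. This entry is nowhere zero on $\Omega_L$, so $bcb'\notin P_x$.

For $b\in B$, the set $\{x : b\notin P_x\}$ is a union of sets of the form in \eqref{support-eq}, so it is open in $X$. For $b=1_{\Omega_K}\in M_0$ it equals $K\cap X$. Hence $x\mapsto P_x$ is a topological embedding of $X$ in $\bigcap_nD(J_n)$.

\smallskip
\noindent\textsc{Step IV: The embedding is onto.}
Let $P\in\bigcap_nD(J_n)$, with compatible sequence $(S_m)$. Say that $K\in\K$ is \emph{seen at level $m$} if it contains the label of a node of some $\omega\in S_m$. Let $\C$ be the set of $K$ that are seen at some level. Then $\C$ is nonempty and upward closed, and $\emptyset\notin\C$. It has three further properties.

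(a) If $K$ is seen at level $m$, then it is seen at every later level. Indeed, the selections containing a given node $\tau$ form an open set. If this set meets $S_m$, then by compatibility $\theta\tau\in\omega'$ for some $\theta\in E_m$ and $\omega'\in S_{m+1}$. In particular $K\cap G_n$ contains a member of $\C$ for every $n$.

(b) If $K_1\cup K_2\in\C$ with $K_1,K_2\in\K$, then $K_1\in\C$ or $K_2\in\C$. This follows from splitting and condition (ii).

(c) Any $K,K'\in\C$ have a common point in $X$. By (a) they are seen at a common level $m$, through nodes $\tau$ and $\tau'$. Let $p,p'\in A_m$ be the characteristic functions of the sets of selections containing $\tau$ and $\tau'$. Let $e,e'\in M_m$ have these functions as their only nonzero entries. Then $e,e'\notin P$, so $ebe'\notin P$ for some $b\in B$. For large $l$, some entry of $(ebe')^{(l)}$ is therefore nonzero at some $\omega\in S_l$. That entry has the form $\psi(p)\,a\,\psi'(p')$, where $\psi$ and $\psi'$ are composites of maps $\varphi_\theta$. So $\omega$ has nodes with labels inside $K$ and inside $K'$, and condition (iii) applies.

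Let $C$ be the complement in $Y$ of the union of the sets in $\K\setminus\C$. By (b) and compactness, a set $K\in\K$ belongs to $\C$ exactly when it meets the closed set $C$. Given $K\in\C$, property (a) produces a chain $K\supseteq K_1\supseteq K_2\supseteq\cdots$ in $\C$ with $K_n\subseteq G_n$. By (WF) its intersection meets $C$. Thus every member of $\C$ meets $C\cap X$. Since $X$ is Hausdorff, (c) now forces $C\cap X$ to be a single point $x$, and
$$\C=\{K\in\K : x\in K\}.$$

It follows at once that $S_m\subseteq S^x_m$. Conversely, let $O_F$ meet $S^x_m$. Choose $L\in\K$ that contains $x$ and lies inside every label of $F$. By (a) there are $l>m$, $\omega\in S_l$, and $\sigma\in\omega$ with $\ell(\sigma)\subseteq L$. Identity morphisms and compatibility show that $\omega\in S_{m+1}$. By ($*$) there is $\theta\in E_m$ with $f_\theta(\omega)\in O_F\cap S_m$. As $S_m$ is closed, we conclude that $S_m=S^x_m$ for all $m$. Hence $P=P_x$.
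\end{proof}

\begin{corollary}
Every \v{C}ech-complete space is homeomorphic to the prime spectrum of a ring. A metrizable space is homeomorphic to the prime spectrum of a ring if and only if it is completely metrizable.
\end{corollary}

\begin{proof}
A \v{C}ech-complete space is a $G_\delta$ subset of a compact Hausdorff space. It is shown in \cite{BGJL} that a metrizable space is LCS-complete exactly when it is completely metrizable.
\end{proof}

\begin{corollary} \label{unital-cor}
A Hausdorff space is homeomorphic to an open subset of the prime spectrum of a unital ring if and only if it is LCS-complete.
\end{corollary}

\begin{proof}
An open set $D(J)$ is homeomorphic to $\Spec J$, and every ring is an ideal of a unital ring.
\end{proof}

\section{Minimal Prime Spectra} \label{min-sec}

We use the terminology of \cite{GHK}. A \emph{domain} is a continuous directed complete poset with its Scott topology, and in this section $\ll$ denotes its way-below relation. A space is \emph{domain representable} if it is homeomorphic to the subspace of maximal points of a domain.

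For a poset $\Lambda$, the nonempty directed lower sets form a domain $\Idl(\Lambda)$ under inclusion. It is sober, the sets $\{\mathcal I : \lambda\in\mathcal I\}$ form a base, and its lattice of open sets is isomorphic to the lattice of upper sets of $\Lambda$.

\begin{theorem} \label{domain-thm}
Every $G_\delta$ subset of a domain is homeomorphic to the prime spectrum of a locally nilpotent $k$-algebra.
\end{theorem}

\begin{proof}
We first realize $\Idl(\Lambda)$, using the graph of \cite{AAMS}. Let $E$ have vertex set $\Lambda$, with countably infinitely many edges from $\lambda$ to $\mu$ whenever $\lambda<\mu$.

For an acyclic graph of any cardinality, the ideals of the Leavitt path algebra $L_k(E)$ are graded and generated by idempotents. They correspond to the pairs consisting of a saturated hereditary set of vertices and a set of its breaking vertices \cite[Sections~2.5 and~2.9]{AAS}. Our graph has no regular vertices and no breaking vertices, and its hereditary sets are the upper sets of $\Lambda$. So the ideal lattice is the lattice of upper sets, and $\Spec L_k(E)\cong\Idl(\Lambda)$.

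By Corollary~\ref{Gdelta-cor} it now suffices to embed a domain $\Delta$ as a $G_\delta$ subset of some $\Idl(\Lambda)$. Let $\Lambda:=\Delta\times\N$, with $(d,n)<(d',n')$ when $d\ll d'$ and $n<n'$. By interpolation,
$$x\mapsto\mathcal I_x:=\{(d,n) : d\ll x\}$$
maps $\Delta$ into $\Idl(\Lambda)$. It is a topological embedding, because the sets $\{x : d\ll x\}$ form a base of $\Delta$.

If the second coordinates in $\mathcal I\in\Idl(\Lambda)$ are unbounded, then interpolation gives $\mathcal I=\mathcal I_x$, where $x$ is the supremum of the first coordinates. So the image consists exactly of the $\mathcal I$ with unbounded second coordinates, and these form a $G_\delta$ set.
\end{proof}

\begin{theorem} \label{min-thm}
For a nonempty topological space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to the minimal prime spectrum of a ring.
\item $X$ is homeomorphic to the minimal prime spectrum of a unital local $k$-algebra.
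\item $X$ is domain representable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). To see that (1) implies (3), let $R$ be a ring. Let $\Lambda$ be the set of pairs $(a,n)\in R\times\N$ with $D(a)\ne\emptyset$. Put $(a,n)<(b,m)$ when $n<m$ and $b\in\langle a\rangle^2$. For a prime ideal $P$, the set
$$\mathcal I_P:=\{(a,n) : a\notin P\}$$
belongs to $\Idl(\Lambda)$. The map $P\mapsto\mathcal I_P$ is a topological embedding, and $\mathcal I_P\subseteq\mathcal I_Q$ if and only if $Q\subseteq P$.

We claim that each $\mathcal I\in\Idl(\Lambda)$ lies in some $\mathcal I_P$. If $\mathcal I$ has a greatest element $(a,n)$, take any $P\in D(a)$. Otherwise, let $M$ be the set of first coordinates of $\mathcal I$. Then $0\notin M$. For $a,b\in M$ there is $c\in M\cap\langle a\rangle\cap\langle b\rangle$, and $M$ meets $\langle c\rangle^2\subseteq\langle a\rangle\langle b\rangle$. Hence an ideal $P$ that is maximal among those disjoint from $M$ is prime, and $\mathcal I\subseteq\mathcal I_P$.

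By the claim, the maximal points of $\Idl(\Lambda)$ are exactly the $\mathcal I_P$ with $P\in\Min R$. So $\Min R$ is domain representable.

Finally, let $X$ be the space of maximal points of a domain $\Delta$. By Theorem~\ref{domain-thm}, $\Delta\cong\Spec R$ for a locally nilpotent $k$-algebra $R$. A homeomorphism preserves the specialization order, which is the given order on $\Delta$ and reverse inclusion on $\Spec R$. So $X\cong\Min R$.

The unitization $R^+=k\oplus R$ is local with maximal ideal $R$, since all elements of $R$ are nilpotent. Its prime spectrum consists of the point $R$ and the nonempty open set $D(R)\cong\Spec R$, whose members are all contained in $R$. Thus $\Min R^+\cong\Min R\cong X$, and (3) implies (2).
\end{proof}

\begin{example}
Let $\kappa$ be uncountable. The space $\mathbb R^\kappa$ is the maximal point space of a product of copies of the interval domain with a least element. So it is a minimal prime spectrum.

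It is not a prime spectrum. By Lemma~\ref{hull-lem} and (WF), every nonempty LCS-complete space has a nonempty compact $G_\delta$ subset. But every nonempty $G_\delta$ subset of $\mathbb R^\kappa$ projects onto $\mathbb R$ in some coordinate, so Theorem~\ref{Hausdorff-thm} excludes $\mathbb R^\kappa$.
\end{example}

\section{Concluding Remarks} \label{concluding-sec}

\begin{remark}
The rings in Theorem~\ref{Hausdorff-thm} are not required to be unital. This cannot be avoided for noncompact $X$, because a unital ring has a compact prime spectrum. For unital rings our statement is Corollary~\ref{unital-cor}. Theorem~\ref{min-thm} holds equally for rings with and without identity.
\end{remark}

\begin{remark}
The Hausdorff hypothesis enters once in the proof of Theorem~\ref{necessary-thm} and once in Step~IV of the proof of Theorem~\ref{Hausdorff-thm}. Both times it shows that a certain closed set is a single point. Without it, we do not know whether every prime spectrum is LCS-complete, or whether every LCS-complete space is a prime spectrum.

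Corollary~\ref{aleph-cor} and Theorem~\ref{domain-thm} give partial answers to the second question. By Lemma~\ref{hull-lem} and Corollary~\ref{Gdelta-cor}, that question reduces to sober spaces with a base of compact open sets. By \cite{RTW}, rings in which every ideal is idempotent cannot realize all of these.
\end{remark}

\end{document}
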